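# Loop Induced Leptonic Decays and LHC Phenomenology of Singlet-Triplet Fermionic Dark Matter

Claude

*Autonomous unpublished manuscript*

## Abstract

Adding a singlet fermion and a real triplet scalar to the fermionic triplet model allows thermal dark matter (DM) near 100 GeV. The heavier neutral fermion of this model has been assumed to decay through an off-shell Higgs boson, so that the trilepton signal is absent and the LHC must rely on jets and missing energy. We show that this assumption fails for compressed spectra. A one loop $W$ box gives decays to all left handed fermions, with the same power of the mixing angle as the tree level decay and no Yukawa suppression. We calculate this amplitude with its full kinematic dependence. To leading order in the mass splitting we obtain a lower bound on the dilepton branching ratio that is independent of the mixing angle and holds for all positive quartic couplings. For the three compressed benchmark points of Choubey, Khan, Mitra and Mondal, the branching ratio rises from 0.025% to 6.5%, 4.5% and 3.6%. Their trilepton rates are then 0.96, 0.67 and 0.53 times those of the wino-bino model that ATLAS has already excluded up to 300 GeV.

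## I. Introduction

The Standard Model (SM) has no candidate for cold DM. A simple remedy is a fermionic $SU(2)_L$ triplet that is odd under a $\mathbb Z_2$ symmetry [1, 2], but its thermal mass is above 2 TeV and beyond the reach of the LHC. Choubey, Khan, Mitra and Mondal [3] added a singlet fermion and a real triplet scalar, and obtained the observed relic density for DM masses near 100 GeV.

The DM particle $\rho_1^0$ then has a neutral partner $\rho_2^0$ and a charged partner $\rho^\pm$. Ref. [3] took $\rho_2^0\to\rho_1^0b\bar b$ to be the dominant decay and therefore set the trilepton searches aside. It proposed a multi-jet signal, which reaches $3\sigma$ with 74–545 fb$^{-1}$ when systematic errors are neglected.

The same fermion sector occurs in supersymmetry with heavy higgsinos, and in effective singlet-triplet models.

- Nagata, Otono and Shirai [4] showed that charge conjugation forbids the $W$ loop decay to a photon, and concluded that the leptonic mode is strongly suppressed. They noted that other one loop diagrams could matter for splittings below about 10 GeV, but did not evaluate them.
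- Refs. [5, 6] obtained the lifetime of the neutral partner from tree level exchange.
- Ref. [7] found that the soft lepton limit falls from 230 GeV to 130 GeV if the neutral partner has no leptonic decays.

In this work we calculate the decay $\rho_2^0\to\rho_1^0f\bar f$ induced by the exchange of two $W$ bosons. The elastic, low momentum limit of these diagrams is known from wino direct detection [8], and we use it as a check. Such boxes also form part of the full one loop correction to neutralino decays in spectra where tree level $Z$ and slepton exchange are present [9]. To our knowledge, they have not been evaluated as the leading source of leptons in singlet-triplet DM. We find that they compete with the tree level decay at splittings as large as 40 GeV, and that they restore the trilepton signal.

Section II defines the model. Section III bounds the tree level width, and Section IV gives the one loop amplitude and width. We obtain the branching ratio in Section V, apply it to the LHC in Section VI, and conclude in Section VII. The Dirac algebra is in the Appendix. All calculations are analytic, and we have performed no event simulation.

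## II. Singlet Triplet Mixing

The new fields are a Majorana singlet $N$, a Majorana triplet $\rho^a$ and a real triplet scalar $\Delta^a$, all with zero hypercharge. The two fermions are $\mathbb Z_2$ odd. Apart from the kinetic terms, the Lagrangian contains

$$
\mathcal L\supset-\tfrac12M_\rho\,\bar\rho^a\rho^a-\tfrac12M_N\bar NN-\tfrac12Y\Delta^a\bar\rho^aN-V, \tag{1}
$$

$$
V=-\mu_h^2\phi^\dagger\phi+\tfrac14\lambda_h(\phi^\dagger\phi)^2+\tfrac12\mu_\Delta^2\Delta^a\Delta^a+\tfrac14\lambda_\Delta(\Delta^a\Delta^a)^2+\tfrac12\lambda_{h\Delta}\,\phi^\dagger\phi\,\Delta^a\Delta^a+\mu\,\Delta^a\phi^\dagger\sigma^a\phi . \tag{2}
$$

As in Ref. [3], we take real parameters, $\mu_\Delta^2>0$ and non-negative quartic couplings. The doublet and the triplet have vevs $v$ and $v_\Delta\ll v$. The neutral scalars $h_1$ and $h_2$ mix by an angle $\alpha$, and we take $M_{h_2}\ge M_{h_1}=125.2$ GeV. The charged scalars mix by an angle $\delta$, with $\tan\delta=2v_\Delta/v$.

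The neutral fermions have masses $0<m_1<m_2$, and we write $\Delta M=m_2-m_1$. Diagonalising their mass matrix gives

$$
\rho_2^0=\cos\beta\,\rho^0+\sin\beta\,N,\qquad \rho_1^0=-\sin\beta\,\rho^0+\cos\beta\,N,\qquad Yv_\Delta=\Delta M\sin2\beta . \tag{3}
$$

Their only gauge interaction is

$$
\mathcal L_W=g\,W_\mu^+\,\overline{\rho^+}\gamma^\mu\left(\cos\beta\,\rho_2^0-\sin\beta\,\rho_1^0\right)+\text{h.c.} \tag{4}
$$

The charged fermion has mass $m_2-\Delta M\sin^2\beta+0.16$ GeV [6]. We consider $\sin\beta\lesssim0.1$ and set this mass equal to $m_2$.

A selection rule simplifies the calculation. With $\eta_a=(1,-1,1)$, consider

$$
\phi\to\phi^*,\quad \Delta^a\to\eta_a\Delta^a,\quad \rho^a\to\eta_a\rho^a,\quad N\to N,\quad W^a\to-\eta_aW^a,\quad B\to-B . \tag{5}
$$

Since $\phi^\dagger\sigma^a\phi\to\eta_a\,\phi^\dagger\sigma^a\phi$, this preserves the vacuum and every term that does not contain SM fermions. The states $\rho_{1,2}^0$ are even, while $\gamma$ and $Z$ are odd. The vertices $\rho_2^0\rho_1^0\gamma$ and $\rho_2^0\rho_1^0Z$ therefore vanish in all diagrams without a SM fermion loop. This is the argument of Ref. [4], extended to the $Z$ boson and the triplet scalar.

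## III. Tree Level Decay through the Higgs Bosons

We consider $\rho_2^0(p_2)\to\rho_1^0(p_1)f(k_1)\bar f(k_2)$ with massless final state kinematics. We define $q=k_1+k_2$ and

$$
s_i=(p_1+k_i)^2,\qquad Q_\pm=(m_2\pm m_1)^2-q^2,\qquad \nu=\tfrac12(s_1-s_2)=\tfrac12\sqrt{Q_+Q_-}\;c, \tag{6}
$$

where $-1\le c\le1$. With $\sum$ running over all spins,

$$
d\Gamma=\frac{\sqrt{Q_+Q_-}}{1024\pi^3m_2^3}\sum|\mathcal M|^2\,dq^2\,dc . \tag{7}
$$

At tree level the dark fermions couple to the neutral triplet scalar, and the SM fermions couple to the doublet scalar $H$. The minimum condition $\mu v^2/2=v_\Delta(\mu_\Delta^2+\lambda_\Delta v_\Delta^2+\lambda_{h\Delta}v^2/2)$ gives the mass matrix entries

$$
M^2_{H\Delta}=-\frac{2v_\Delta}{v}\left(\mu_\Delta^2+\lambda_\Delta v_\Delta^2\right),\qquad M^2_{\Delta\Delta}=\mu_\Delta^2+3\lambda_\Delta v_\Delta^2+\tfrac12\lambda_{h\Delta}v^2 . \tag{8}
$$

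A diagonal entry cannot exceed the larger eigenvalue $M_{h_2}^2$. Hence

$$
\xi\equiv\frac{\mu_\Delta^2+\lambda_\Delta v_\Delta^2}{M_{h_2}^2}=\frac{\sin\alpha\cos\alpha}{\tan\delta}\left(1-\frac{M_{h_1}^2}{M_{h_2}^2}\right),\qquad 0<\xi\le1 . \tag{9}
$$

The mixed scalar propagator is $M^2_{H\Delta}/[(q^2-M_{h_1}^2)(q^2-M_{h_2}^2)]$. Using Eq. (3), the amplitude is $G_f\,\bar u_1u_2\;\bar u_fv_f$ with

$$
|G_f|=\frac{\xi\,\Delta M\,m_f\,|\sin2\beta\cos2\beta|}{v^2M_{h_1}^2\,(1-q^2/M_{h_1}^2)(1-q^2/M_{h_2}^2)} . \tag{10}
$$

Thus $\sum|\mathcal M|^2=4G_f^2\,q^2Q_+$ for each colour. Setting $Q_+\simeq(m_1+m_2)^2$ and summing over $f$, we obtain

$$
\Gamma_H=K\,\frac{\xi^2\sin^22\beta\,\cos^22\beta\;m_{\rm eff}^2\,\Pi\,\Delta M^7}{60\pi^3v^4M_{h_1}^4},\qquad K=\left(\frac{m_1+m_2}{2m_2}\right)^3 . \tag{11}
$$

Here $\Pi$ is the average of $(1-q^2/M_{h_1}^2)^{-2}(1-q^2/M_{h_2}^2)^{-2}$. We evaluate it at the mean value $q^2=4\Delta M^2/7$.

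The mass factor is $m_{\rm eff}^2=3K_{\rm QCD}(m_b^2+m_c^2)+m_\tau^2$. Running masses $m_b=3.2$ GeV and $m_c=0.7$ GeV, with $K_{\rm QCD}=1.3$, give $m_{\rm eff}^2=45\ {\rm GeV}^2$. We omit the suppression near the $b\bar b$ threshold, which would lower $\Gamma_H$.

For a decoupled triplet scalar, $\xi\to1$, and Eq. (11) reproduces Eq. (4.4) of Ref. [5]. At tree level the dilepton branching ratio is only $m_\mu^2/m_{\rm eff}^2=2.5\times10^{-4}$.

## IV. One Loop Decay through $W$ Boson Exchange

### A. Amplitude

Let $f$ and its weak isospin partner be massless. We write $\hat a=\gamma^\mu a_\mu$ and $J^\mu=\bar u(k_1)\gamma^\mu P_Lv(k_2)$, and work in Feynman gauge. Most one loop diagrams vanish:

- No scalar couples directly to the $f$ line.
- A loop induced $h_if\bar f$ vertex conserves chirality and can involve only $\hat k_1$ and $\hat k_2$, so it vanishes on shell.
- Mixing of $h_i$ with $Z$ or $\gamma$ is proportional to $q^\mu$, and $q\cdot J=0$.
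- The photon and $Z$ penguins vanish by Eq. (5).

The complete one loop amplitude is therefore the sum of two boxes, containing $\rho^+$ and $\rho^-$. With $t_i=p_1+k_i$ and $T^{\mu\nu}=\bar u(k_1)\gamma^\mu\hat\ell\gamma^\nu P_Lv(k_2)$,

$$
i\mathcal M=-\frac{g^4\sin2\beta}{4}\int\!\frac{d^4\ell}{(2\pi)^4}\,
\frac{T^{\mu\nu}\;\bar u_1\!\left[\dfrac{\gamma_\mu(\hat t_1-\hat\ell+m_2)\gamma_\nu}{(t_1-\ell)^2-m_2^2}+\dfrac{\gamma_\nu(\hat t_2+\hat\ell+m_2)\gamma_\mu}{(t_2+\ell)^2-m_2^2}\right]\!u_2}{\ell^2\,[(\ell-k_1)^2-M_W^2]\,[(\ell+k_2)^2-M_W^2]} . \tag{12}
$$

This is finite and is the same for both members of a doublet. The reduction in the Appendix gives, with $\alpha_2=g^2/4\pi$,

$$
\mathcal M=C\,\bar u_1\left[\hat J(\mathcal V-\mathcal A\gamma_5)+2\,p_1\!\cdot\!J\,(\mathcal S-\mathcal P\gamma_5)\right]u_2,\qquad C=-\frac{\alpha_2^2\sin2\beta}{4}. \tag{13}
$$

The form factors are integrals over the simplex $x_0+x_1+x_2+z=1$, with measure $dX=dx_1\,dx_2\,dz$:

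$$
\begin{aligned}
\mathcal A&=\int dX\,[F_A(s_1)+F_A(s_2)],&\qquad \mathcal V&=\int dX\,[F_V(s_1)-F_V(s_2)],\\
\mathcal P&=\int dX\,[F_P(s_1)+F_P(s_2)],&\qquad \mathcal S&=\int dX\,[F_S(s_1)-F_S(s_2)] .
\end{aligned} \tag{14}
$$

Writing $y=x_1+x_2$, the integrands are

$$
\begin{aligned}
F_A&=\frac1D+\frac{n_A}{D^2},&\quad F_P&=\frac{(x_2-x_1)zm_2-x_1(1-z)\Delta M}{D^2},\\
F_V&=\frac3D+\frac{n_A+n_R}{D^2},&\quad F_S&=\frac{yzm_2+x_1(1-z)\Delta M}{D^2},
\end{aligned} \tag{15}
$$

where

$$
\begin{aligned}
D&=yM_W^2+z^2m_2^2+zx_0(m_2^2-s)+zx_1(m_2^2-m_1^2)-x_1x_2q^2,\\
n_A&=2yM_W^2+zm_2\Delta M+zx_0(m_1m_2-s)-x_1\Delta M^2,\\
n_R&=2(y+zx_0)s-2m_2(x_1m_1+x_2m_2).
\end{aligned} \tag{16}
$$

No expansion in $\Delta M$ has been made. For $\Delta M<2M_W$ the denominator $D$ is positive, so the form factors are real. For $\Delta M<\sqrt2M_W$ we also have $n_A>0$, because $s\le m_2^2$. The integrand of $\mathcal A$ is then positive, and no choice of masses can cancel it.

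### B. Decay width

In the rest frame of $q$, the current has norm $-J\cdot J^*=2q^2$. Its three helicity components carry weights $(1\pm c)^2/4$ and $(1-c^2)/2$. Up to phases and the factor $C$, the transverse amplitudes of the dark fermion line are $\sqrt2\,(\sqrt{Q_+}\mathcal A\pm\sqrt{Q_-}\mathcal V)$. The longitudinal amplitudes are $(\sqrt{Q_-}L_V\pm\sqrt{Q_+}L_A)/\sqrt{q^2}$, where

$$
L_A=\Delta M\,\mathcal A-Q_-\mathcal P,\qquad L_V=(m_1+m_2)\mathcal V+Q_+\mathcal S .
$$

Hence

$$
\frac{\sum|\mathcal M|^2}{2C^2}=q^2\left[(1+c^2)(Q_+\mathcal A^2+Q_-\mathcal V^2)+8\nu\mathcal A\mathcal V\right]+(1-c^2)\left[Q_+L_A^2+Q_-L_V^2\right]. \tag{17}
$$

For $\mathcal A=\mathcal V=1/2$ and $\mathcal S=\mathcal P=0$, this gives the standard $V-A$ result $16C^2(p_1\cdot k_1)(p_2\cdot k_2)$.

We now expand in $\Delta M/M_W$ for $m_2\gtrsim M_W$. Let $\bar m^2=(m_1^2+m_2^2)/2$ and $\omega=(m_2^2-m_1^2)/2$, so that $s_{1,2}=\bar m^2-q^2/2\pm\nu$. Then

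$$
\begin{aligned}
D&=D_0+z\left[(x_1-x_2)\,\omega\mp x_0\nu\right]+\left(\tfrac12zx_0-x_1x_2\right)q^2,\\
D_0&=yM_W^2+z^2\bar m^2+z\omega,\qquad n_A=2yM_W^2+z\omega\mp zx_0\nu+O(\Delta M^2).
\end{aligned} \tag{18}
$$

The integrals are dominated by $z\lesssim M_W/m_2$, where $z\omega$ and $z\nu$ are of order $M_W\Delta M$. Terms linear in $\nu$ cancel between the two boxes, and terms linear in $x_1-x_2$ integrate to zero. Keeping $D_0$ unexpanded therefore gives

$$
\mathcal A=\frac{a}{M_W^2}\left[1+O\!\left(\frac{\Delta M^2}{M_W^2}\right)\right],\qquad
a=2M_W^2\int_0^1\!dz\int_0^{1-z}\!y\,dy\left[\frac1{D_0}+\frac{2yM_W^2+z\omega}{D_0^2}\right]. \tag{19}
$$

The $y$ integral is elementary. With $w=M_W^2/\bar m^2$, $\epsilon=\omega/\bar m^2$ and $U=z(z+\epsilon)+w(1-z)$,

$$
a=3+2\int_0^1dz\left[\frac{z(1-z)(2z+\epsilon)}{U}-\frac{z(5z+4\epsilon)}{w}\ln\frac{U}{z(z+\epsilon)}\right]. \tag{20}
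$$

The form factor $\mathcal V$ is odd in $\nu$, and $\mathcal P$ vanishes at $\Delta M=0$. Their interference terms in Eq. (17) are thus also of relative order $\Delta M^2/M_W^2$. The terms $Q_-\mathcal V^2$ and $Q_-L_V^2$ are non-negative, so dropping them can only lower the width. What remains is

$$
\sum|\mathcal M|^2=2C^2\mathcal A^2\,Q_+\left[q^2(1+c^2)+\Delta M^2(1-c^2)\right]. \tag{21}
$$

Inserting this in Eq. (7) gives the width for each flavour and colour,

$$
\boxed{\;\Gamma_f=K\,\frac{\alpha_2^4\,\sin^22\beta\;a^2\,\Delta M^5}{640\,\pi^3M_W^4}\;} \tag{22}
$$

We make three remarks on this result.

- **Elastic limit.** At $\Delta M=0$, with $b_w=\sqrt{1-w/4}$, Eq. (20) becomes
$$
a=\frac{\sqrt w\,(8-w-w^2)}{3b_w}\arctan\frac{2b_w}{\sqrt w}-\frac w3\left[2-(3+w)\ln w\right].
$$
This equals $8g_{\rm AV}(w)$, where $g_{\rm AV}$ is the spin dependent loop function of Ref. [8]. The factor 8 is the one required by the normalisation of Eq. (13).

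- **Accuracy.** For $m_2\gg M_W$, the Appendix shows that the omitted second order terms multiply Eq. (22) by $1+\frac{13}{84}\Delta M^2/M_W^2$. This is a 4% increase at $\Delta M=40$ GeV.

- **Heavy triplet.** The term $Q_-L_V^2$ does not decouple. For $m_2\gg M_W\gg\Delta M$, including it gives
$$
\Gamma_f=\frac{\alpha_2^4\sin^22\beta\,\Delta M^5}{360\pi M_W^2m_2^2}\left[1+\frac{m_2^2\Delta M^2}{21M_W^4}\right]. \tag{23}
$$
The second term scales as $\Delta M^7$, like $\Gamma_H$. The leptonic branching ratio therefore stays nonzero as $m_2\to\infty$. We leave this positive term out of all numbers below.

## V. Leptonic Branching Ratio

The box feeds three charged leptons, three neutrinos and four quarks of three colours each. This makes 18 equal channels.

The $b_L$ channel contains a top quark in the loop, and we bound it at leading order in $\Delta M$. Boxes with charged scalars carry a factor $Y\tan\delta\propto\Delta M/v$ and drop out. The $W$ box has

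$$
F_A=\frac3D-\frac{2u}{D^2},\qquad u=z^2m_2^2,\qquad D=yM_W^2+u+x_0m_t^2 .
$$

As a function of $D\ge u$, this starts at $1/u$, peaks at $9/(8u)$ and then decreases. The top mass can therefore increase the amplitude by at most a factor $9/8$. Allowing a QCD factor of 1.06 for quarks, the total box width is $N_{\rm eff}\Gamma_f$ with

$$
18\le N_{\rm eff}\le6+1.06\left[12+3(9/8)^2\right]<23 .
$$

The box conserves the chirality of $f$ and Higgs exchange flips it, so the two do not interfere for massless kinematics. We divide Eq. (11) by Eq. (22) and use $\alpha_2=M_W^2/(\pi v^2)$. With $M_W=80.37$ GeV and $v=246.2$ GeV,

$$
R\equiv\frac{\Gamma_H}{\Gamma_f}=\frac{32\pi^2}{3}\,\frac{\xi^2\cos^22\beta\;m_{\rm eff}^2\,\Pi\,\Delta M^2}{\alpha_2^2M_{h_1}^4a^2}
=\frac{\xi^2\cos^22\beta\;\Pi}{a^2}\left(\frac{\Delta M}{7.72\ {\rm GeV}}\right)^2 . \tag{24}
$$

The factor $\sin^22\beta$ has cancelled. Equation (9) gives $\xi\le1$, and $\Pi$ is largest at $M_{h_2}=M_{h_1}$. Summing over $\ell=e,\mu$, we arrive at our main result:

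$$
\boxed{\;B_{\ell\ell}=\frac{2}{N_{\rm eff}+R}\;\ge\;\frac{2}{23+R_{\max}},\qquad
R_{\max}=\frac1{a^2}\left(\frac{\Delta M}{7.72\ {\rm GeV}}\right)^2\left(1-\frac{4\Delta M^2}{7M_{h_1}^2}\right)^{-4}}\tag{25}
$$

The bound holds to the order stated in Section IV and depends only on the two fermion masses. Table I gives examples. The rows with $\Delta M=20$ and 25 GeV lie in the range favoured by co-annihilation [6].

| $m_2$ [GeV] | $\Delta M$ [GeV] | $a$ | $R_{\max}$ | Lower bound on $B_{\ell\ell}$ |
|---|---|---|---|---|
| 200 | 20 | 0.950 | 7.9 | 6.5% |
| 300 | 20 | 0.709 | 14 | 5.4% |
| 500 | 25 | 0.463 | 54 | 2.6% |
| 300 | 40 | 0.655 | 79 | 1.9% |

*Table I. Lower bounds from Eq. (25), valid over the scalar parameter space of Section II.*

The same bound applies to the effective model of Ref. [6] with masses of equal sign, and to the bino-wino system at leading order in the inverse higgsino mass. Both correspond to $\xi=1$.

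The box also bounds the lifetime, $c\tau\le1/(18\Gamma_f)$. In the first row of Table I this gives $c\tau\le2.8\ \mu{\rm m}/\sin^22\beta$. The total width there is more than three times its tree level value.

Equation (25) omits the following contributions.

- The decay $\rho_2^0\to\rho^\pm\pi^\mp$ is closed for very small $\beta$. At $\sin\beta=0.1$ and $\Delta M=40$ GeV its width is about $3\times10^{-14}$ GeV, against a total of $2\times10^{-10}$ GeV.
- We have not calculated the two photon decay, the two loop single photon decay or the five body decay. Power counting suggests that each is at most at the percent level of the total width.
- Loop corrections to Eq. (10) are subleading unless $\xi\Delta M$ is small, in which case $R$ is itself small.

## VI. LHC Phenomenology

### A. Benchmark points

We use the three compressed points of Ref. [3], which were chosen there to give the observed relic density. They have $\sin\beta=0.1$ and $\sin\alpha=\sin\delta=0.03$. The other two points of Ref. [3] have $\Delta M>M_W$. Equations (13)–(17) cover them, but our expansion does not.

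The process of interest is

$$
pp\to\rho^\pm\rho_2^0,\qquad \rho^\pm\to\rho_1^0\,\ell^\pm\nu,\qquad \rho_2^0\to\rho_1^0\,\ell^+\ell^- . \tag{26}
$$

By Eq. (4), the production cross section is $\cos^2\beta$ times that of a wino pair. The charged fermion decays through an off-shell $W$, giving an electron or a muon about 22% of the time.

The ATLAS wino/bino$(+)$ model [10] has the same production and the same charged decay. Its neutral state decays through an off-shell $Z$, with a dilepton fraction of about 6.7%. The ratio of the two trilepton rates is therefore

$$
r_{3\ell}=\cos^2\beta\;\frac{B_{\ell\ell}}{6.7\%} . \tag{27}
$$

The decay kinematics also agree. For Majorana masses of equal sign, the $Z$ couples to the same axial current $\bar u_1\gamma^\mu\gamma_5u_2$ that gives Eq. (21). Reversing the lepton chirality sends $c\to-c$, and Eq. (21) is even in $c$. At leading order the spin summed distributions thus differ only by the $Z$ propagator, which shifts the mean $q^2$ by about 6% at $\Delta M=40$ GeV.

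### B. Results

Table II uses the conservative value $N_{\rm eff}=23$. All three points have $c\tau\simeq1\ \mu$m, so their decays are prompt.

| | BP1 | BP2 | BP3 |
|---|---|---|---|
| $m_1$, $m_2$ [GeV] | 87.6, 128.0 | 132.0, 172.0 | 171.1, 211.0 |
| $M_{h_2}$ [GeV] | 195.5 | 300 | 400 |
| $\xi$ | 0.589 | 0.825 | 0.901 |
| $\Pi$ | 1.19 | 1.15 | 1.14 |
| $a$ | 1.188 | 0.981 | 0.851 |
| $\Gamma_f$ [$10^{-12}$ GeV] | 5.7 | 4.3 | 3.4 |
| $R$ | 7.7 | 21 | 33 |
| $B_{\ell\ell}$, tree level | 0.025% | 0.025% | 0.025% |
| $B_{\ell\ell}$, this work | **6.5%** | **4.5%** | **3.6%** |
| $\sigma(\rho^\pm\rho_2^0)$ at 13 TeV [pb], from [3] | 6.757 | 2.279 | 1.052 |
| Trilepton rate before cuts [fb] | 97 | 23 | 8.3 |
| $r_{3\ell}$ | 0.96 | 0.67 | 0.53 |
| Multi-jet signal/background, from [3] | 0.46% | 0.26% | 0.17% |

*Table II. Decay properties and signal rates of the compressed benchmark points.*

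The box raises the trilepton rate by factors of about 140 to 260. In the multi-jet channel, by contrast, a 1% systematic error on the background would keep all three points below $0.5\sigma$ at any luminosity.

With 139 fb$^{-1}$, ATLAS excludes wino masses up to 300 GeV for decays through off-shell $W$ and $Z$ bosons [10]. BP1 has nearly the rate and the spectrum of a point far inside that contour, and we regard it as excluded. BP2 and BP3 are excluded if the ATLAS limits at their masses lie below 0.67 and 0.53 times the wino cross section. This is plausible, since both masses are well below the edge of the contour. We have not recast the analysis, and we do not claim these two exclusions.

Lowering $\beta$ does not remove the leptons, because Eq. (25) is independent of it. It lengthens the lifetime and turns the signal into a displaced soft dilepton, a topology for which CMS now searches [11].

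## VII. Conclusion and Summary

We have calculated the complete one loop amplitude for the decay of the neutral triplet fermion into the DM and a pair of massless fermions. A charge conjugation symmetry removes the photon and $Z$ penguins and leaves two $W$ boxes. Their width is given by Eq. (22).

The competing tree level width is bounded over the scalar parameter space, and it has the same dependence on small mixing angles. This gives the lower bound of Eq. (25), which is several percent for light, compressed spectra.

The light DM of Ref. [3] therefore has a trilepton signal at one half to all of the standard wino-bino rate, in a channel that had been thought absent. Existing LHC data already test it. The lifetimes and branching ratios used for long-lived neutral triplets [4–7] should also include this contribution. A detector level recast is still needed to draw the exclusion contour.

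## Appendix

**Reduction of the boxes.** The Fierz identity $P_Lv(k_2)\bar u(k_1)P_R=\frac12P_L\hat J$ and the Dirac equation give

$$
J\cdot k_1=J\cdot k_2=0,\qquad \hat k_1\hat JP_L=0,\qquad \hat J\hat k_2P_R=0 . \tag{A1}
$$

The Fierz identity also gives $T^{\mu\nu}=\frac12{\rm Tr}[\gamma^\mu\hat\ell\gamma^\nu P_L\hat J]$. By the Chisholm identity, $T^{\mu\nu}\gamma_\mu=\hat\ell\gamma^\nu\hat JP_R+\hat J\gamma^\nu\hat\ell P_L$. For any vector $b$ it follows that

$$
T^{\mu\nu}\gamma_\mu(\hat b+m_2)\gamma_\nu=4(\ell\cdot b)\hat JP_L+4(b\cdot J)\hat\ell P_R-2m_2\left(\hat\ell\hat JP_L+\hat J\hat\ell P_R\right). \tag{A2}
$$

Exchanging $\mu$ and $\nu$ in $T$ exchanges $P_L$ and $P_R$. After $\ell\to-\ell$, the second box is thus minus the first with $k_1\leftrightarrow k_2$ and $P_L\leftrightarrow P_R$. Equation (A1) is invariant under this operation, so we need only the first box.

We write $t=t_1$ and $s=s_1$. We assign $x_0$ to the massless propagator, $x_1$ and $x_2$ to the $W$ propagators containing $k_1$ and $k_2$, and $z$ to the charged fermion. The loop momentum is shifted by

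$$
r=(1-x_0)t-x_1p_1-x_2p_2,
$$

and the denominator is $D=r^2+yM_W^2+z(m_2^2-s)$, which is Eq. (16). Integrating over $\ell$, the first box equals $C\int dX\,\bar u_1Fu_2$, where

$$
F=\frac{8\hat JP_L+2\hat JP_R}{D}+\frac{4\,r\!\cdot\!(t-r)\,\hat JP_L+4(1-z)(p_1\!\cdot\!J)\,\hat rP_R-2m_2(\hat r\hat JP_L+\hat J\hat rP_R)}{D^2} . \tag{A3}
$$

Between $\bar u_1$ and $u_2$, Eq. (A1) gives $\hat t\hat J\hat tP_R=m_1m_2\hat JP_L$. Combining this with $\hat t\hat J\hat t=2(p_1\cdot J)\hat t-s\hat J$ gives the first line below. The next two lines follow from Eq. (A1) and the Dirac equation, and the last is kinematics:

$$
\begin{aligned}
2(p_1\!\cdot\!J)\,\hat rP_R&=(1-x_0)(s\hat JP_R+m_1m_2\hat JP_L)-2(p_1\!\cdot\!J)(x_1m_1P_R+x_2m_2P_L),\\
\hat r\hat JP_L&=(z+x_2)m_1\hat JP_L+x_2m_2\hat JP_R-2x_2(p_1\!\cdot\!J)P_L,\\
\hat J\hat rP_R&=(z+x_1)m_2\hat JP_L+x_1m_1\hat JP_R-2x_1(p_1\!\cdot\!J)P_R,\\
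r\!\cdot\!(t-r)&=yM_W^2+zm_2^2-D+\tfrac12\left[x_1(s-m_1^2)+x_2(s-m_2^2)\right].
\end{aligned} \tag{A4}
$$

Using $(1-z)(1-x_0)=y+zx_0$, the second numerator in Eq. (A3) becomes

$$
(n_R+2n_A-4D)\,\hat JP_L+n_R\,\hat JP_R+4(p_1\!\cdot\!J)\left\{x_2zm_2P_L+x_1\left[zm_2+(1-z)\Delta M\right]P_R\right\}.
$$

Hence $F=\hat J(F_V-F_A\gamma_5)+2p_1\cdot J\,(F_S-F_P\gamma_5)$. Subtracting the exchanged term gives Eqs. (13)–(15).

**Evaluation of $a$.** Let $I_n=\int_0^1z^n\,dz/U$, $E_n=\int_0^1z^n\,dz/(z+\epsilon)$ and $b=\epsilon-w$. Integrating the logarithm in Eq. (20) by parts gives

$$
a=3+2\left[\epsilon I_1+(2-\epsilon)I_2-2I_3\right]+\frac{10}{3w}\left(2I_4+bI_3-E_3-\tfrac13\right)+\frac{4\epsilon}{w}\left(2I_3+bI_2-E_2-\tfrac12\right). \tag{A5}
$$

All these integrals are elementary. For BP1, $w=0.5370$ and $\epsilon=0.3621$. Then $I_{1,2,3,4}=0.5877,\ 0.3519,\ 0.2460,\ 0.1874$ and $E_{2,3}=0.3116,\ 0.2205$, which give $a=1.19$.

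**Second order terms.** For $m_2\gg M_W$ we set $\lambda=zm_2$, $x_0=1-y$ and $e=\nu/m_2$. Equation (16) becomes

$$
\begin{aligned}
D&=yM_W^2+\lambda^2+\lambda\Delta M+\lambda\left[(x_1-x_2)\Delta M\mp x_0e\right]-x_1x_2q^2,\\
n_A&=2yM_W^2+\lambda\Delta M\mp\lambda x_0e-x_1\Delta M^2 .
\end{aligned}
$$

At fixed $y$ we have $\langle(x_1-x_2)^2\rangle=y^2/3$ and $\langle x_1x_2\rangle=y^2/6$. We expand Eq. (15) and integrate over $0<\lambda<\infty$ and $0<y<1$. The result is $a\to4\pi M_W/(3m_2)$ and

$$
\frac{M_W^2\mathcal A}{a}=1+\frac{-\frac3{40}\Delta M^2+\frac1{10}q^2+\frac15e^2}{M_W^2},\quad
\frac{\mathcal P}{\mathcal A}=-\frac{\Delta M}{10M_W^2},\quad
\mathcal V=\frac{6\pi e}{5M_W^3},\quad
\mathcal S=\frac{\pi e}{15M_W^3m_2} . \tag{A6}
$$

Here $e^2=(\Delta M^2-q^2)c^2$. The distribution of Eq. (21) has $\langle q^2\rangle=10\Delta M^2/21$ and $\langle e^2\rangle=\Delta M^2/7$.

In units of $\Delta M^2/M_W^2$, the relative corrections to the width are $1/420$ from $\mathcal A$, $1/15$ from $\mathcal P$, and $3/35$ from the $\mathcal A\mathcal V$ term. Their sum is $13/84$.

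Finally, $L_V/(2m_2)=\mathcal V+2m_2\mathcal S=4\pi e/(3M_W^3)$ gives the second term of Eq. (23). It agrees with the heavy mass limit $g_{\rm T1}\to\pi/3$ of the twist-2 coefficient in Ref. [8].
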